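\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\CD}{\mathcal D}
\newcommand{\rN}{\mathrm N}
\newcommand{\rD}{\mathrm D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Smilansky's model with two oscillators]
{The point spectrum in Smilansky's model with two oscillators:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smilansky's model couples a quantum graph to a finite system of harmonic
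oscillators. For two oscillators attached to the line, Evans and Solomyak
studied the number of eigenvalues below the continuous spectrum as the
couplings approach their critical values. By a short elementary argument we
find this number, up to a bounded error, for all subcritical couplings. If
the ratio of the oscillator frequencies lies in $[1/2,2]$, their asymptotic
formula follows, with no restriction on the manner of approach. For the other
ratios that formula is false as stated, and we give the correct coefficient.
\end{abstract}

\maketitle

\section{Introduction}

The model of an irreversible quantum graph, introduced by Smilansky
\cite{SM}, describes a particle on a graph which interacts with harmonic
oscillators placed at some of its points. The point spectrum for one
oscillator was studied by Solomyak \cite{S1,S2}. Evans and Solomyak
\cite{ESI,ESII} treated two oscillators attached to $\R$ at $x=\pm1$. The
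subject of this note is the main result of \cite{ESII}.

The operator acts in $L^2(\R^3)$. It corresponds to the expression
\[
-U''_{xx}+\frac{\nu_+^2}{2}(-U''_{q_+q_+}+q_+^2U)
+\frac{\nu_-^2}{2}(-U''_{q_-q_-}+q_-^2U)
\]
and the conditions $[U'_x](\pm1,q_+,q_-)=\alpha_\pm q_\pm U(\pm1,q_+,q_-)$,
where square brackets denote the jump in $x$. The frequencies $\nu_\pm^2$,
with $\nu_\pm>0$, are fixed. The couplings $\alpha_\pm>0$ vary, and we put
\[
\mu_\pm=\frac{\sqrt2\,\nu_\pm}{\alpha_\pm},\qquad
r_{m,n}=\nu_+^2(m+1/2)+\nu_-^2(n+1/2).
\]
Expansion in the normalized Hermite functions of $q_+$ and $q_-$ identifies
$U$ with a sequence $\{u_{m,n}\}\in\ell^2(\N_0^2;L^2(\R))$. The conditions at
$x=\pm1$ then read
\begin{equation}\label{match}
\begin{split}
[u'_{m,n}](1)&=\frac{\alpha_+}{\sqrt2}
\bigl(\sqrt{m+1}\,u_{m+1,n}(1)+\sqrt m\,u_{m-1,n}(1)\bigr),\\
[u'_{m,n}](-1)&=\frac{\alpha_-}{\sqrt2}
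\bigl(\sqrt{n+1}\,u_{m,n+1}(-1)+\sqrt n\,u_{m,n-1}(-1)\bigr).
\end{split}
\end{equation}
A sequence is called \emph{finite} if all but finitely many of its terms
vanish.

\begin{defn}
Let $\bd$ be the space of finite sequences $\{u_{m,n}\}$ with terms in
$H^1(\R)$. Let $\CD\subset\bd$ consist of those sequences which satisfy
\eqref{match} and whose terms lie in $H^2(\R\setminus\{\pm1\})$. The operator
$\BA$ is the closure of the map
\[
\{u_{m,n}\}\mapsto\{-u''_{m,n}+r_{m,n}u_{m,n}\},\qquad \{u_{m,n}\}\in\CD,
\]
the derivatives being taken for $x\ne\pm1$.
\end{defn}

The next statement gives the problem its meaning. It is the only fact about
the model that our proof takes from the literature.

\begin{prop}[{\cite[Lemma 2.2 and Theorem 2.3]{ESI}}]
The operator $\BA$ is self-adjoint.
\end{prop}

Let $N_-(r;\BA)$ be the rank of the spectral projection of $\BA$ for
$(-\infty,r)$. Theorem 1.5 of \cite{ESII} makes two assertions for
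$\mu_\pm>1$. The first is that $\BA$ is bounded below and
$0<N_-(r_{0,0};\BA)<\infty$. The second is that
\begin{equation}\label{ES}
N_-(r_{0,0};\BA)\sim\frac1{4\sqrt{2(\mu_+-1)}}+\frac1{4\sqrt{2(\mu_--1)}},
\qquad\mu_\pm\downarrow1,
\end{equation}
uniformly for $(1-\mu_+^{-1},1-\mu_-^{-1})$ in the region
\[
\Omega=\{(x,y):e^{-\psi(x)}\le y\le1,\ e^{-\psi(y)}\le x\le1\},
\]
where $\psi$ is any positive function with $\psi(t)=o(t^{-1/4})$ as $t\to0$.

Formula \eqref{ES} is not true for all $\nu_\pm$. To state the correct one,
set
\[
\varkappa_\pm=\sum_{n\ge0}
\max\Bigl\{1-\frac{2n\nu_\mp^2}{\nu_\pm^2},\,0\Bigr\}.
\]

\begin{thm}\label{main}
Let $\mu_\pm>1$.

\noindent{\rm1.} The operator $\BA$ is bounded below, and its spectrum in
$(-\infty,r_{0,0})$ is non-empty and consists of finitely many eigenvalues of
finite multiplicity.

\noindent{\rm2.} There is a constant $C$, depending only on $\nu_\pm$, such
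that
\begin{equation}\label{count}
\left|N_-(r_{0,0};\BA)-\frac{\varkappa_+}{4\sqrt{2(\mu_+-1)}}
-\frac{\varkappa_-}{4\sqrt{2(\mu_--1)}}\right|\le C.
\end{equation}
\end{thm}

We have $\varkappa_\pm\ge1$, and $\varkappa_+=\varkappa_-=1$ exactly when
\begin{equation}\label{ratio}
1/2\le\nu_+^2/\nu_-^2\le2.
\end{equation}
Under \eqref{ratio}, the theorem gives \eqref{ES} with a bounded remainder and
without the restriction to $\Omega$. If \eqref{ratio} fails, so does
\eqref{ES}. Indeed, along the diagonal $\mu_+=\mu_-\downarrow1$, which
eventually lies in $\Omega$ for $\psi(t)=t^{-1/5}$, the quotient of the two
sides of \eqref{ES} tends to $(\varkappa_++\varkappa_-)/2>1$. For $\nu_+=2$,
$\nu_-=1$ this limit is $5/4$. Thus Theorem \ref{main} contains the theorem of
\cite{ESII} for all frequencies for which the latter holds, and corrects it
for the rest. The source of the discrepancy is explained in
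Section \ref{rem}.

The only earlier argument for two oscillators known to us is that of
\cite{ESII}. It orthogonalizes the solutions attached to the two vertices,
treats their interaction as a compact operator, estimates the eigenvalues of
that operator, and balances them against a small parameter; this produces
$\Omega$. It also uses the one-oscillator asymptotics, which were derived in
\cite{S2} from Van Assche's results on Pollaczek polynomials. Finiteness is
proved separately.

None of these steps is needed below. We cut the line at $x=0$, which places
$N_-(r_{0,0};\BA)$ between two sums of indices of scalar Jacobi forms
(Section \ref{var}). Finitely many of these forms are compared, by a shift of
the summation variable, with a discrete Coulomb form that we diagonalize in a
few lines. The others are diagonally dominant outside a fixed finite set
(Section \ref{jac}). Finiteness and the asymptotics then follow together
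(Section \ref{proof}).

Several ingredients are borrowed. The passage to Jacobi matrices, the
comparison with a solvable matrix and the use of diagonal dominance go back to
Solomyak \cite{S1,S2}. The Dirichlet cut at $x=0$ and the functions
$\varphi_\gamma$ below were used in \cite{ESI} for the absolutely continuous
spectrum. Barseghyan and Exner \cite{BE} separated the channels of a regular
version of the model by Dirichlet and Neumann conditions. The solvability of
the discrete Coulomb problem is well known; see \cite{A,L} for its relation to
the Pollaczek and Meixner polynomials. Inequality \eqref{trace} is
\cite[Lemma 2.3]{ESII}, and the trial function in Section \ref{nonempty} is a
variant of those in \cite{S1,ESII}. We prove all of these facts in the form
in which we use them.

The \emph{index} $\ind\mathbf f$ of a Hermitian form $\mathbf f$ is the
supremum of the dimensions of the finite-dimensional subspaces on which
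$\mathbf f$ is negative definite. We use four standard properties.
\begin{enumerate}
\item[(a)] If $\mathbf f[x]\ge\mathbf g[Px]$ for all $x$, with $P$ linear,
then $\ind\mathbf f\le\ind\mathbf g$.
\item[(b)] Restriction to a subspace of codimension $k$ lowers the index by at
most $k$.
\item[(c)] The index of an algebraic direct sum of forms is the sum of their
indices.
\item[(d)] The index of a bounded form on a normed space is unchanged by
restriction to a dense subspace.
\end{enumerate}

\section{Variational description of $N_-(r_{0,0};\BA)$}\label{var}

\subsection{The quadratic form $\ba$.}
Put $\gamma_{m,n}=(r_{m,n}-r_{0,0})^{1/2}=(\nu_+^2m+\nu_-^2n)^{1/2}$ and
\[
\|u\|_\gamma^2=\int_\R(|u'|^2+\gamma^2|u|^2)\,dx .
\]
For $U=\{u_{m,n}\}\in\bd$ let
\begin{equation*}
\begin{split}
\ba[U]=\sum_{m,n}\|u_{m,n}\|^2_{\gamma_{m,n}}
&+\frac{2\nu_+}{\mu_+}\sum_{m\ge1,\,n\ge0}
\sqrt m\,\re\bigl(u_{m,n}(1)\overline{u_{m-1,n}(1)}\bigr)\\
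&+\frac{2\nu_-}{\mu_-}\sum_{m\ge0,\,n\ge1}
\sqrt n\,\re\bigl(u_{m,n}(-1)\overline{u_{m,n-1}(-1)}\bigr).
\end{split}
\end{equation*}

\begin{lem}\label{form}
$N_-(r_{0,0};\BA)=\ind\ba$.
\end{lem}

\begin{proof}
By the spectral theorem, $N_-(r_{0,0};\BA)$ is the index of the form
$((\BA-r_{0,0})U,U)$ on the domain of $\BA$; semiboundedness is not required
for this. Applying (d) with the graph norm, we may restrict the form to $\CD$.
There it equals $\ba[U]$, by integration by parts and \eqref{match}.

The form $\ba$ is bounded on $\bd$ for the norm
$(\sum(1+m+n)\|u_{m,n}\|_{H^1}^2)^{1/2}$. By (d) it remains to show that $\CD$
is dense in $\bd$, and it suffices to approximate a finite sequence with terms
in $C_0^\infty(\R)$. Let $g^\pm_{m,n}$ be the right-hand sides of
\eqref{match} for this sequence; only finitely many are non-zero. Fix
$\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$, and put
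$\zeta_\varepsilon(x)=\frac12|x|\chi(x/\varepsilon)$ for $0<\varepsilon<1$.
Adding
\[
g^+_{m,n}\zeta_\varepsilon(x-1)+g^-_{m,n}\zeta_\varepsilon(x+1)
\]
to $u_{m,n}$ creates the required jumps and preserves the values at $\pm1$.
The new sequence therefore lies in $\CD$. Finally,
$\|\zeta_\varepsilon\|_{H^1}\to0$ as $\varepsilon\to0$.
\end{proof}

\subsection{Reduction to Jacobi forms.}
For $\gamma\ge0$ set
\begin{gather*}
d^\rN(\gamma)=\gamma(1+\tanh\gamma)=\frac{2\gamma}{1+e^{-2\gamma}},\\
d^\rD(\gamma)=\gamma(1+\coth\gamma)=\frac{2\gamma}{1-e^{-2\gamma}},
\qquad d^\rD(0)=1.
\end{gather*}
The letters refer to the Neumann and Dirichlet conditions at $x=0$. Given
$\mu>1$, $\nu>0$, $s\ge0$ and $\sharp\in\{\rN,\rD\}$, define a form on finite
scalar sequences $c=\{c_m\}_{m\ge0}$ by
\begin{equation}\label{j}
\begin{gathered}
\bj^\sharp_{\mu,\nu,s}[c]=\mu\sum_{m\ge0}p_m|c_m|^2
+2\sum_{m\ge1}\sqrt m\,\re(c_m\overline{c_{m-1}}),\\
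p_m=\nu^{-1}d^\sharp(\nu\sqrt{m+s}).
\end{gathered}
\end{equation}
Put
\[
s_n^\pm=\frac{n\nu_\mp^2}{\nu_\pm^2},\qquad
I^\sharp=\sum_\pm\sum_{n\ge0}\ind\bj^\sharp_{\mu_\pm,\nu_\pm,s_n^\pm}.
\]

\begin{lem}\label{bracket}
$I^\rD-2\le\ind\ba\le I^\rN$.
\end{lem}

\begin{proof}
Let $u\in H^1(\R)$. Put $w=\gamma\tanh\gamma x$ on $(0,1)$ and $w=-\gamma$ on
$(1,\infty)$, so that $w'+w^2=\gamma^2$ on both intervals. Integration by
parts gives
\[
0\le\int_0^\infty|u'-wu|^2dx
=\int_0^\infty(|u'|^2+\gamma^2|u|^2)\,dx-d^\rN(\gamma)|u(1)|^2 .
\]
Adding the same inequality for $u(-x)$, we get
\begin{equation}\label{trace}
\|u\|_\gamma^2\ge d^\rN(\gamma)\bigl(|u(1)|^2+|u(-1)|^2\bigr).
\end{equation}
Since $\gamma_{m,n}=\nu_+(m+s_n^+)^{1/2}=\nu_-(n+s_m^-)^{1/2}$, it follows
that
\begin{equation}\label{split}
\ba[U]\ge\frac{\nu_+}{\mu_+}\sum_n
\bj^\rN_{\mu_+,\nu_+,s_n^+}[u_{\cdot,n}(1)]
+\frac{\nu_-}{\mu_-}\sum_m
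\bj^\rN_{\mu_-,\nu_-,s_m^-}[u_{m,\cdot}(-1)].
\end{equation}
The upper bound now follows from (a) and (c).

For $\gamma>0$ let $\varphi_\gamma$ equal $0$ for $x\le0$,
$\sinh\gamma x/\sinh\gamma$ on $[0,1]$, and $e^{-\gamma(x-1)}$ for $x\ge1$.
Then $\|\varphi_\gamma\|_\gamma^2=d^\rD(\gamma)$. Given any finite sequences
$\{c^\pm_{m,n}\}$ with $c^\pm_{0,0}=0$, take $u_{0,0}=0$ and otherwise
\[
u_{m,n}(x)=c^+_{m,n}\varphi_{\gamma_{m,n}}(x)
+c^-_{m,n}\varphi_{\gamma_{m,n}}(-x).
\]
The two terms live on opposite half-lines, and $u_{m,n}(\pm1)=c^\pm_{m,n}$.
So for this $U$ the relation \eqref{split}, with $\rD$ in place of $\rN$, is
an equality. The lower bound follows from (a), (b) and (c).
\end{proof}

\section{The index of the Jacobi forms}\label{jac}

\subsection{The Coulomb form.}
For $y\in\ell^2(\N)$, with the convention $y_0=0$, put
\[
\bh_\mu[y]=2\mu\sum_{m\ge1}|y_m|^2-2\sum_{m\ge1}\re(y_m\overline{y_{m-1}}),
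\qquad \bw[y]=\sum_{m\ge1}\frac{|y_m|^2}{m}.
\]
Both forms are bounded. By (d), the index of $\bh_\mu-a\bw$ is the same on
$\ell^2(\N)$ as on finite sequences.

\begin{lem}\label{coulomb}
For $\mu>1$ and $a>0$,
\[
\ind(\bh_\mu-a\bw)=\#\{k\in\N:2k\sqrt{\mu^2-1}<a\}.
\]
\end{lem}

\begin{proof}
Write $\mu=\cosh\theta$ with $\theta>0$. Let $V$ be the space of sequences
$y_m=e^{-\theta m}P(m)$, where $P$ is a polynomial with $P(0)=0$. The operator
\[
(Ty)_m=m(2\mu y_m-y_{m+1}-y_{m-1})
\]
maps $V$ into itself, replacing $P(m)$ by
\[
m\bigl[e^\theta(P(m)-P(m-1))-e^{-\theta}(P(m+1)-P(m))\bigr].
\]
Thus $T$ is triangular in the basis $m^ke^{-\theta m}$, $k\ge1$, with the
distinct diagonal entries $2k\sinh\theta$. Hence $V$ has a basis $\{f_k\}$
with $Tf_k=2k\sinh\theta\,f_k$. Since $\bh_\mu[y,z]=\bw[Ty,z]$ on $V$, the
$f_k$ are orthogonal for both forms, and
\[
(\bh_\mu-a\bw)[f_k]=(2k\sinh\theta-a)\,\bw[f_k].
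\]
This gives the asserted index on $V$.

By (d) it remains to check that $V$ is dense in $\ell^2(\N)$. If $y\perp V$,
then the function $\sum_{m\ge1}y_me^{-mz}$, analytic for $\re z>0$, has all
its derivatives of positive order equal to zero at $z=\theta$. It is therefore
constant, and $y=0$.
\end{proof}

\subsection{The case $s<1/2$.}

\begin{lem}\label{open}
Fix $\nu>0$, $s\in[0,1/2)$ and $\sharp\in\{\rN,\rD\}$. Then, uniformly in
$\mu>1$,
\[
\ind\bj^\sharp_{\mu,\nu,s}=\frac{1-2s}{4\sqrt{2(\mu-1)}}+O(1).
\]
\end{lem}

\begin{proof}
Write $\bj=\bj^\sharp_{\mu,\nu,s}$ and $\lambda=1/2-s>0$. In \eqref{j} take
$c_0=0$ and substitute $y_m=(-1)^m(m+1/2)^{1/4}c_m$. For either choice of
$\sharp$, the difference $p_m-2\sqrt{m+s}$ decays faster than any power of
$m$. Hence
\[
\frac{p_m}{\sqrt{m+1/2}}=2-\frac\lambda m+O(m^{-2}),\qquad
\frac{\sqrt m}{(m^2-1/4)^{1/4}}=1+O(m^{-2}).
\]
With $\bk=\bh_\mu-\mu\lambda\bw$ we obtain
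\begin{equation}\label{err}
\bigl|\bj[c]-\bk[y]\bigr|\le\mu B\sum_{m\ge1}m^{-2}|y_m|^2,
\end{equation}
where $B>0$ does not depend on $\mu>1$.

This error is absorbed by a shift. Fix an integer $L\ge2B/\lambda$. For $m>L$,
\[
\frac\lambda{m+L}\le\frac\lambda m-\frac B{m^2},\qquad
\frac\lambda m+\frac B{m^2}\le\frac\lambda{m-L}.
\]
Suppose that $c_m=0$ for $m\le L$, and let $y^{\leftarrow}$ and
$y^{\rightarrow}$ be $y$ shifted by $L$ places to the left and to the right.
These shifts do not change $\bh_\mu[y]$, so \eqref{err} yields
\[
\bk[y^{\leftarrow}]\le\bj[c]\le\bk[y^{\rightarrow}].
\]
Here $c$ ranges over a subspace of codimension $L+1$, and $y^{\rightarrow}$
over all finite sequences vanishing for $m\le2L$. By (a) and (b),
\[
\ind\bk-2L\le\ind\bj\le\ind\bk+L+1.
\]
By Lemma \ref{coulomb}, $\ind\bk$ differs from
$\lambda\mu/(2\sqrt{\mu^2-1})$ by at most $1$. Finally, the function
$\mu(\mu^2-1)^{-1/2}-(2(\mu-1))^{-1/2}$ is bounded on $(1,\infty)$.
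\end{proof}

\subsection{The case $s\ge1/2$.}

\begin{lem}\label{closed}
There is a number $R=R(\nu)$ such that for all $\mu>1$ and $s\ge1/2$,
\[
\ind\bj^\rN_{\mu,\nu,s}\le\#\{m\in\N_0:m+s<R\}.
\]
\end{lem}

\begin{proof}
Put $\sigma_m=\sqrt m+\sqrt{m+1}$. Since $\mu p_m\ge p_m$ and
$2|c_mc_{m-1}|\le|c_m|^2+|c_{m-1}|^2$, we have
\[
\bj^\rN_{\mu,\nu,s}[c]\ge\sum_{m\ge0}(p_m-\sigma_m)|c_m|^2 .
\]
Let $t=\sqrt{m+s}$. Then $\sigma_m^2+\sigma_m^{-2}=4m+2\le4t^2$. In particular
$\sigma_m\le2t$, and so
\[
\sigma_m^2\le4t^2-\frac1{4t^2},\qquad\text{while}\qquad
p_m^2=\frac{4t^2}{(1+e^{-2\nu t})^2}\ge4t^2-8t^2e^{-2\nu t}.
\]
Choose $R$ so that $32t^4e^{-2\nu t}\le1$ for $t\ge\sqrt R$. Then
$p_m\ge\sigma_m$ whenever $m+s\ge R$, and the result follows from (b).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Finiteness and asymptotics.}
By Lemmas \ref{form} and \ref{bracket},
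\[
I^\rD-2\le N_-(r_{0,0};\BA)\le I^\rN .
\]
In each of the sums $I^\rD$ and $I^\rN$ only finitely many terms have
$s_n^\pm<1/2$. By Lemma \ref{open} they add up to
\[
\sum_\pm\ \sum_{n:\,s_n^\pm<1/2}\frac{1-2s_n^\pm}{4\sqrt{2(\mu_\pm-1)}}+O(1)
=\sum_\pm\frac{\varkappa_\pm}{4\sqrt{2(\mu_\pm-1)}}+O(1).
\]
The other terms of $I^\rD$ are non-negative. By Lemma \ref{closed}, the other
terms of $I^\rN$ add up to at most
\[
\sum_\pm\#\{(m,n)\in\N_0^2:m+s_n^\pm<R(\nu_\pm)\},
\]
which is finite and independent of $\mu_\pm$. This proves \eqref{count}.

In particular $N_-(r_{0,0};\BA)<\infty$. So the spectrum below $r_{0,0}$
consists of finitely many eigenvalues of finite multiplicity, and $\BA$ is
bounded below.

\subsection{Non-emptiness.}\label{nonempty}
For $\varepsilon,\delta>0$ take $u_{0,0}=e^{-\varepsilon|x-1|}$ and
$u_{1,0}=-\delta e^{-\nu_+|x-1|}$, and let all other components vanish. Then
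\[
\ba[U]=\varepsilon+2\nu_+\delta(\delta-\mu_+^{-1}).
\]
This is negative for $\delta=(2\mu_+)^{-1}$ and small $\varepsilon$. By
Lemma \ref{form}, $N_-(r_{0,0};\BA)\ge1$, and the theorem is proved.\qed

\subsection{On the coefficients $\varkappa_\pm$.}\label{rem}
This remark is not used in the proof. Let $\BA_{\alpha;\nu}$ be the operator
with one oscillator. In \cite[Section 4.3]{ESII} the number of eigenvalues for
$\alpha_-=0$ is written, by separation of variables, as
\[
\sum_{n\ge0}N_-(\nu_+^2/2-n\nu_-^2;\BA_{\alpha_+;\nu_+}).
\]
The terms with $n>0$ are then dropped from the asymptotics on the ground that
they are finite. They are finite for each $\mu_+>1$, but those with
$n\nu_-^2<\nu_+^2/2$ are unbounded as $\mu_+\downarrow1$ and have the same
order as the term $n=0$.

This can be confirmed independently of our argument. Let $\nu=1$,
$\mu=\sqrt2/\alpha>1$ and $0<s<1/2$. By \cite[Theorem 3.1]{S2},
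$N_-(1/2-s;\BA_{\alpha;1})$ is the number of eigenvalues above $\mu$ of the
Jacobi matrix with zero diagonal and off-diagonal entries
\[
\frac{\sqrt m}{2(m+s)^{1/4}(m-1+s)^{1/4}}
=\frac12+\frac{1-2s}{8m}+O(m^{-2}).
\]
By \cite[Theorem 3.3]{S2}, for entries $1/2+q/m+o(1/m)$ with $q>0$ this number
is asymptotic to $q\sqrt2\,(\mu-1)^{-1/2}$. Hence
\[
N_-(1/2-s;\BA_{\alpha;1})\sim\frac{1-2s}{4\sqrt{2(\mu-1)}},
\qquad\mu\downarrow1,
\]
in agreement with Lemma \ref{open}. The terms $n>0$ in $\varkappa_\pm$ thus
account for the bound states of one oscillator which stay below $r_{0,0}$ when
the other oscillator is excited.

\end{document}
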